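\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bb}{\mathfrak{b}}

\title{The $k_\IR$-property for function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabriyelyan, Greb\'{\i}k, K\c{a}kol and Zdomskyy asked whether an Ascoli space $C_p(X)$ over a cosmic space $X$ must be a $k_\IR$-space. A counterexample is known under CH. We show that the question is undecidable in ZFC: in the Cohen model the two properties of $C_p(X)$ coincide for all paracompact $\sigma$-spaces $X$, in particular for all cosmic and all metrizable spaces. In ZFC they coincide for Rothberger spaces and for scattered paracompact spaces. Consequently, for a paracompact \v{C}ech-complete $X$, the space $C_p(X)$ is a $k_\IR$-space iff $X$ is scattered. Over first-countable spaces the $k_\IR$-property of $C_p(X)$ is preserved by arbitrary products. If $X$ is cosmic and has bounded Borel images, then $C_p(X)$ is a $k_\IR$-space iff $X$ carries no nonzero Maharam submeasure vanishing on points. We also obtain in ZFC a set of reals $X$ such that $C_p(X)$ is a $k_\IR$-space but not a $k$-space.
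\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff. A real-valued function on a space $Z$ is \emph{$k$-continuous} if it is continuous on every compact subset. One calls $Z$ a \emph{$k_\IR$-space} (an \emph{$s_\IR$-space}) if all $k$-continuous (all sequentially continuous) real-valued functions on $Z$ are continuous. The space $Z$ is \emph{Ascoli} \cite{BG} if the compact subsets of $C_k(Z)$ are evenly continuous. Every $s_\IR$-space is a $k_\IR$-space, and
\[
\text{Fr\'echet--Urysohn}\ \Longrightarrow\ \text{$k$-space}\ \Longrightarrow\ \text{$k_\IR$-space}\ \Longrightarrow\ \text{Ascoli}.
\]

For the space $C_p(X)$ of continuous real-valued functions with the pointwise topology, both ends of this diagram are understood. By the theorem of Pytkeev, Gerlits and Nagy \cite[II.3.7]{Arh}, the first two properties are equivalent to the covering property $(\gamma)$ of $X$. By results of Sakai \cite{Sak}, of Gabriyelyan, Greb\'{\i}k, K\c{a}kol and Zdomskyy \cite{GGKZ}, and of Gabriyelyan \cite{Gab}, the last one is equivalent to Sakai's property $(\kappa)$, see Theorem \ref{t:known} below.

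The problem of describing the $k_\IR$-spaces $C_p(X)$ is posed in \cite{GKP} and again in \cite[Problem 1.3]{GR}. Noble \cite{Nob} proved that $C_p(X)$ is a $k_\IR$-space for discrete $X$. Gabriyelyan and Reznichenko \cite{GR} extended this to spaces with one non-isolated point, and found necessary conditions by means of measures. The space $C_p(\w_1)$ is Ascoli and not a $k_\IR$-space \cite{GGKZ2}.

Question 2.14 of \cite{GGKZ} asks whether $C_p(X)$ is a $k_\IR$-space whenever it is Ascoli and $X$ is \emph{cosmic}, that is, has a countable network. It singles out the \emph{$\lambda$-spaces}, the separable metrizable spaces whose countable subsets are $G_\delta$. Under CH the answer is negative \cite{GR}. Our main result shows that there is no counterexample in ZFC, even in a much larger class. Recall that a \emph{$\sigma$-space} is a space with a $\sigma$-discrete network. Cosmic, metrizable and stratifiable spaces are paracompact $\sigma$-spaces, see \cite{Gru}.

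\begin{theorem}\label{t:Cohen}
After adding $\w_2$ Cohen reals to a model of CH, the following conditions are equivalent for every paracompact $\sigma$-space $X$:
\begin{enumerate}
\item[{\rm (i)}] $C_p(X)$ is a $k_\IR$-space;
\item[{\rm (ii)}] $C_p(X)$ is Ascoli;
\item[{\rm (iii)}] $X$ has property $(\kappa)$.
\end{enumerate}
\end{theorem}

Together with the CH example of \cite{GR} and Example \ref{e:Tal} below, this gives

\begin{corollary}\label{c:indep}
Each of the following statements is independent of ZFC:
\begin{enumerate}
\item[{\rm (i)}] if $X$ is cosmic and $C_p(X)$ is Ascoli, then $C_p(X)$ is a $k_\IR$-space;
\item[{\rm (ii)}] $C_p(X)$ is a $k_\IR$-space for every $\lambda$-space $X$.
\end{enumerate}
\end{corollary}

Theorem \ref{t:Cohen} rests on the next result, which is proved in ZFC. A space is \emph{Rothberger} if from every sequence of open covers one can pick one member of each so as to get a cover.

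\begin{theorem}\label{t:cover}
Let $X$ have property $(\kappa)$.
\begin{enumerate}
\item[{\rm (i)}] If $X$ is Rothberger, then $C_p(X)$ is an $s_\IR$-space.
\item[{\rm (ii)}] If $X$ is a paracompact $\sigma$-space whose cosmic subspaces are Rothberger, then $C_p(X)$ is a $k_\IR$-space.
\item[{\rm (iii)}] If $X$ is paracompact and scattered, then $C_p(X)$ is a $k_\IR$-space.
\end{enumerate}
\end{theorem}

Property $(\kappa)$ is automatic in (iii). So (iii) contains the positive results of \cite{Nob,GR} quoted above, and it upgrades \cite[Theorem 1.3(ii)]{GGKZ} from the Ascoli property to the $k_\IR$-property. The space $\w_1$ shows that paracompactness is needed there. By \cite[Theorem 1.3(i)]{GGKZ}, a \v{C}ech-complete $X$ with Ascoli $C_p(X)$ is scattered, and we obtain

\begin{corollary}
Let $X$ be a paracompact \v{C}ech-complete space, for instance a completely metrizable one. Then $C_p(X)$ is a $k_\IR$-space if and only if it is Ascoli if and only if $X$ is scattered.
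\end{corollary}

A product of two $k_\IR$-spaces need not be a $k_\IR$-space. The method of Section \ref{s:cover} also yields the following extension of Noble's theorem on powers of $\IR$.

\begin{theorem}\label{t:prod}
Let $X_j$, $j\in I$, be first-countable spaces. Then $\prod_{j\in I}C_p(X_j)$ is a $k_\IR$-space if and only if every $C_p(X_j)$ is a $k_\IR$-space.
\end{theorem}

In Section \ref{s:sub} we ask what separates the two properties when they do differ. A \emph{Maharam submeasure} on $X$ is a finite, monotone and subadditive function $\nu\ge 0$ on the Borel sets such that $\nu(B_n)\to0$ whenever $B_n\downarrow\emptyset$. We call $X$ \emph{Maharam null} if every Maharam submeasure on $X$ that vanishes on singletons is zero. The space $X$ \emph{has bounded Borel images} if the range of every Borel map $X\to\w^\w$ is bounded with respect to eventual dominance $\le^*$. Examples are Sierpi\'nski sets and spaces of cardinality less than $\bb$. For cosmic $X$ the condition means that $C_p(X)$ is an $\alpha_1$-space \cite{TZ}.

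\begin{theorem}\label{t:Mah}
Let $X$ be a cosmic space.
\begin{enumerate}
\item[{\rm (i)}] If $C_p(X)$ is a $k_\IR$-space, then $X$ is Maharam null.
\item[{\rm (ii)}] If $X$ has bounded Borel images, then $C_p(X)$ is Ascoli, and it is a $k_\IR$-space if and only if $X$ is Maharam null.
\end{enumerate}
\end{theorem}

The closest earlier result is the description, due to Balcar and Hu\v{s}ek \cite{BH}, of the Cantor cubes that are $s_\IR$-spaces in terms of submeasures on the index set. Under CH one cannot replace submeasures by measures in (ii), see Example \ref{e:Tal}.

Unlike the last implication of the diagram, the middle one is strict for sets of reals in ZFC. Write $x<^*y$ if $x(n)<y(n)$ for all but finitely many $n$. A \emph{$\bb$-scale} is an unbounded set $\{x_\alpha:\alpha<\bb\}\subseteq\w^\w$ such that $x_\alpha<^*x_\beta$ for $\alpha<\beta$. Such sets exist in ZFC. The next theorem strengthens \cite[Example 2.13]{GGKZ}.

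\begin{theorem}\label{t:scale}
If $X$ is a $\bb$-scale, then $C_p(X)$ is a $k_\IR$-space and is not a $k$-space.
\end{theorem}

We do not obtain a ZFC characterization valid for all cosmic spaces. A candidate is formulated in Question \ref{q:main}.

\section{The $k_\IR$-property for $C_p(X)$ and covering properties}\label{s:cover}

A space $X$ has \emph{property $(\kappa)$} if for every sequence $(D_n)$ of pairwise disjoint finite subsets of $X$ there are an infinite $J\subseteq\w$ and open sets $V_n\supseteq D_n$, $n\in J$, such that each point lies in $V_n$ for only finitely many $n$. If $X$ has this property, so does every space that admits a continuous injection into $X$. We use the following known facts.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[{\rm (i)}] {\rm (\cite{Sak,GGKZ,Gab})} $C_p(X)$ is Ascoli if and only if $X$ has property $(\kappa)$.
\item[{\rm (ii)}] {\rm (\cite[Theorem 3.2, Corollary 3.8]{Sak})} Scattered spaces and $\lambda$-spaces have property $(\kappa)$. A separable metrizable space with property $(\kappa)$ and without isolated points is meager in itself.
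\end{enumerate}
\end{theorem}

In Lemmas \ref{l:flip}--\ref{l:Roth} we assume that \emph{$X$ has property $(\kappa)$ and $\Phi:C_p(X)\to\IR$ is sequentially continuous but not continuous}. Note that $k$-continuous functions are sequentially continuous. Since $\Phi$ is discontinuous, we can fix reals $a<b$ such that one of the sets
\[
U_0:=\{f:\Phi(f)<a\},\qquad U_1:=\{f:\Phi(f)>b\}
\]
meets the closure of the other. A sequence converging to a point of $U_i$ is eventually in $U_i$. For $f,h\in C(X)$ set
\[
\langle f,h\rangle:=\{g\in C(X):\min(f,h)\le g\le\max(f,h)\}.
\]
We call a pair $p=(f,h)$ \emph{critical} if, for some $i\in\{0,1\}$,
\[
f\in U_i,\qquad h\in U_{1-i},\qquad f\in\overline{U_{1-i}\cap\langle f,h\rangle}.
\]
Its \emph{width} is the function $w_p:=|f-h|$. For critical pairs $p=(f,h)$ and $q=(f',h')$ we write $q\le p$ if $\langle f',h'\rangle\subseteq\langle f,h\rangle$. In this case $w_q\le w_p$. The letters $p,q,r,s$ denote critical pairs.

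The next lemma is the key step. It confines the discontinuity to an order interval, at the price of interchanging $U_0$ and $U_1$. The recursion in its proof is the usual way of applying property $(\kappa)$, compare \cite[Theorem 2.1]{Sak} and \cite[Lemma 2.1]{GGKZ}.

\begin{lemma}\label{l:flip}
Let $f\in U_i$, $A\subseteq U_{1-i}$ and $f\in\overline A$. Then $(g,f)$ is critical for some $g\in A$. In particular, critical pairs exist.
\end{lemma}

\begin{proof}
Suppose that $g\notin\overline{U_i\cap\langle g,f\rangle}$ for every $g\in A$. Then each $g\in A$ has a finite set $F(g)\subseteq X$ such that no function in $\langle g,f\rangle$ which agrees with $g$ on $F(g)$ belongs to $U_i$. Choose recursively $g_n\in A$ with $|g_n-f|<2^{-n}$ on $\bigcup_{k<n}F(g_k)$. The sets
\[
D_n:=F(g_n)\setminus\bigcup_{k<n}F(g_k)
\]
are pairwise disjoint. So there are an infinite $J\subseteq\w$ and a point-finite family of open sets $V_n\supseteq D_n$, $n\in J$.

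The open set $V_n\cup\{|g_n-f|<2^{-n}\}$ contains $F(g_n)$. Take a continuous $\chi_n:X\to[0,1]$ which vanishes outside this set and equals $1$ on $F(g_n)$, and put $u_n:=f+\chi_n(g_n-f)$. Then $u_n\notin U_i$ by the choice of $F(g_n)$. But $|u_n-f|\le2^{-n}$ outside $V_n$, so $(u_n)_{n\in J}$ converges to $f\in U_i$, a contradiction.
\end{proof}

\begin{lemma}\label{l:moves}
Let $p$ be a critical pair.
\begin{enumerate}
\item[{\rm (i)}] For every finite $F\subseteq X$ and $\e>0$ there is $q\le p$ with $w_q<\e$ on $F$.
\item[{\rm (ii)}] For every point-finite sequence $(C_n)$ of clopen subsets of $X$ there are $n\in\w$ and $q\le p$ with $w_q=0$ on $C_n$.
\item[{\rm (iii)}] If $\Phi$ is $k$-continuous and $\{\chi_j:j\in I\}$ is a locally finite partition of unity on $X$, then there are $q\le p$ and a finite $S\subseteq I$ with $\{w_q>0\}\subseteq\bigcup_{j\in S}\{\chi_j>0\}$.
\end{enumerate}
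\end{lemma}

\begin{proof}
Let $p=(f,h)$ with $f\in U_i$, and set $B:=U_{1-i}\cap\langle f,h\rangle$. If $g\in B$ and $(g,f)$ is critical, then $(g,f)\le p$. So (i) follows from Lemma \ref{l:flip} applied to $\{g\in B:|g-f|<\e\text{ on }F\}$.

For (ii) and (iii) it suffices to find, for every $g\in B$, a function $g'\in U_{1-i}\cap\langle f,g\rangle$ such that $g'-f$ vanishes on a set of the required form. Indeed, $|g'-f|\le|g-f|$, so the set $\{g':g\in B\}\subseteq B$ has $f$ in its closure and Lemma \ref{l:flip} applies to it.

In (ii), the functions equal to $f$ on $C_n$ and to $g$ elsewhere converge to $g$. Hence one of them lies in $U_{1-i}$.

In (iii), consider the continuous map
\[
T:\mathcal P(I)\to C_p(X),\qquad T(S):=f+(g-f)\sum_{j\in S}\chi_j,
\]
where $\mathcal P(I)$ is identified with the Cantor cube $2^I$. (This use of Cantor cubes goes back to Noble \cite{Nob}.) The range of $T$ is compact, so $\Phi\circ T$ is continuous. Since $T(I)=g$ and the finite sets are dense in $\mathcal P(I)$, we have $T(S)\in U_{1-i}$ for some finite $S$.
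\end{proof}

On the other hand, critical pairs cannot shrink to a single function.

\begin{lemma}\label{l:nest}
If $p_0\ge p_1\ge\dots$, then $\inf_nw_{p_n}(x)>0$ for some $x\in X$.
\end{lemma}

\begin{proof}
Let $p_n=(f_n,h_n)$ and suppose that $w_{p_n}\to0$ pointwise. Then $\min(f_n,h_n)$ increases and $\max(f_n,h_n)$ decreases to the same function $u$. Being lower and upper semicontinuous, $u$ is continuous. So $f_n\to u$ and $h_n\to u$ in $C_p(X)$, although $|\Phi(f_n)-\Phi(h_n)|>b-a$ for all $n$. This contradicts the sequential continuity of $\Phi$.
\end{proof}

In round $n\in\w$ of the \emph{Rothberger game} on a space $Z$, player One presents an open cover of $Z$ and player Two selects one of its members. Two wins if the selected sets cover $Z$. Pawlikowski's theorem (\cite{Paw}, see also \cite{ST}) states that $Z$ is Rothberger if and only if One has no winning strategy.

If $\PP$ is a set of critical pairs, we call $\DD\subseteq\PP$ \emph{dense} if below every member of $\PP$ there is a member of $\DD$.

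\begin{lemma}\label{l:Roth}
Let $Y\subseteq X$ be Rothberger, let $\PP$ be a nonempty set of critical pairs, and let $\DD_n\subseteq\PP$, $n\in\w$, be dense. Assume that for all $p\in\PP$, $y\in Y$ and $k\in\w$ there is $q\le p$ in $\PP$ with $w_q(y)<2^{-k}$. Then there are $p_n\in\DD_n$ such that $p_0\ge p_1\ge\dots$ and $w_{p_n}\to0$ pointwise on $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y\ne\emptyset$. The space $Y\times\w$ is Rothberger, as a countable union of Rothberger spaces. Fix $p_{-1}\in\PP$ and consider the following strategy of One on $Y\times\w$. In round $n$ he presents the sets
\[
\{y\in Y:w_q(y)<2^{-k}\}\times\{k\},\qquad k\in\w,\quad q\in\DD_n,\quad q\le p_{n-1}.
\]
By our assumptions they form an open cover. When Two has selected one of them, One lets $p_n$ be a corresponding pair $q$. By Pawlikowski's theorem, One loses some play in which he follows this strategy. The pairs $p_n$ from that play are as required.
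\end{proof}

Below, an \emph{elementary submodel} is an elementary submodel of $H(\theta)$, for a sufficiently large regular $\theta$, which contains $X$, its topology, $\Phi$, $a$ and $b$.

\begin{proof}[Proof of Theorem \ref{t:cover}]
Suppose that $\Phi:C_p(X)\to\IR$ is discontinuous, and that it is sequentially continuous in case (i) and $k$-continuous in cases (ii) and (iii). In each case we contradict Lemma \ref{l:nest}.

(i) Let $\PP=\DD_n$ be the set of all critical pairs. By Lemma \ref{l:moves}(i), Lemma \ref{l:Roth} applies with $Y=X$.

\smallskip
(ii) Let $M$ be a countable elementary submodel and let $\PP$ be the set of critical pairs in $M$. Enumerate the open covers of $X$ that belong to $M$ as $\V_n$, $n\in\w$, and set
\[
G_n:=\bigcup(\V_n\cap M),\qquad Y:=\bigcap_{n\in\w}G_n.
\]
There is in $M$ a sequence $(\mathcal F_m)$ of discrete families whose union is a network of $X$. The open sets that meet at most one member of $\mathcal F_m$ form one of the covers $\V_n$. Hence $Y$ meets only countably many members of each $\mathcal F_m$. So $Y$ is cosmic, and therefore Rothberger.

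Let $p\in\PP$ and $k\in\w$. By Lemma \ref{l:moves}(i), the sets $\{w_q<2^{-k}\}$ with $q\le p$ form an open cover of $X$, and this cover belongs to $M$. So every $y\in Y$ lies in such a set belonging to $M$. By elementarity the corresponding $q$ can be taken in $\PP$.

Since $X$ is paracompact, there is a locally finite partition of unity subordinate to $\V_n$. By Lemma \ref{l:moves}(iii), for every $p\in\PP$ there is $q\le p$ such that finitely many members of $\V_n$ cover $\{w_q>0\}$. By elementarity, $q$ and these members can be taken in $M$. Thus
\[
\DD_n:=\{q\in\PP:w_q=0\text{ outside }G_n\}
\]
is dense. Let $(p_n)$ be given by Lemma \ref{l:Roth}. Then $w_{p_n}\to0$ on $Y$. If $x\notin Y$, then $x\notin G_n$ for some $n$, and $w_{p_n}(x)=0$. So $w_{p_n}\to0$ on $X$.

\smallskip
(iii) It suffices to show that for every $p$ and $\e>0$ there is $q\le p$ for which the closed set $Z_q:=\{w_q\ge\e\}$ is empty. Let $d(x)$ be the Cantor--Bendixson rank of $x\in X$, and choose an open $O_x\ni x$ such that $d(y)<d(x)$ for all $y\in O_x\setminus\{x\}$. Take $q\le p$ for which the ordinal
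\[
\alpha(q):=\sup\{d(x)+1:x\in Z_q\}
\]
is minimal, and suppose that $Z_q\neq\emptyset$. Apply Lemma \ref{l:moves}(iii) to a partition of unity subordinate to the cover $\{O_x:x\in Z_q\}\cup\{X\setminus Z_q\}$. We get $r\le q$ and a finite nonempty $F\subseteq Z_q$ with $Z_r\subseteq\bigcup_{x\in F}O_x$. By Lemma \ref{l:moves}(i) there is $s\le r$ with $Z_s\cap F=\emptyset$. Then $\alpha(s)\le\max_{x\in F}d(x)<\alpha(q)$, contrary to the choice of $q$.
\end{proof}

The next lemma is proved by the standard isomorphism of names argument. For $\lambda$-spaces the bound on the cardinality is a known result of Miller, see \cite{Mil}.

\begin{lemma}\label{l:Cohen}
Let $V$ satisfy CH and let $G$ be $\mathrm{Fn}(\w_2,2)$-generic over $V$. In $V[G]$, every cosmic space $X$ with property $(\kappa)$ has cardinality at most $\w_1$ and is Rothberger.
\end{lemma}

\begin{proof}
If $\{N_k:k\in\w\}$ is a network of $X$, then $x\mapsto\{k:x\in N_k\}$ is a bijection of $X$ onto a subspace of $2^\w$, and its inverse is continuous. This subspace has property $(\kappa)$. So, in estimating $|X|$, we may assume that $X\subseteq2^\w$.

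Suppose that $X$ contains distinct points $x_\xi$, $\xi<\w_2$. In $V$, take a sequence of nice names $\dot x_\xi$ for them, with countable supports $S_\xi\supseteq[\w\cdot\xi,\w\cdot\xi+\w)$. By CH and the $\Delta$-system lemma there are $I\subseteq\w_2$ of size $\w_2$ and a countable set $R$ such that $S_\xi=R\sqcup T_\xi$ for $\xi\in I$, where the $T_\xi$ are infinite and pairwise disjoint. Identify each $T_\xi$ with $\w$. There are only $\w_1$ nice names for reals over $R\sqcup\w$. Shrinking $I$, we may therefore assume that all $\dot x_\xi$, $\xi\in I$, become the same name under these identifications.

Let $c_\xi\in2^\w$ be the Cohen real given by $G$ on $T_\xi$. The common name defines a dense $G_\delta$-set $Z\subseteq2^\w$ and a continuous map $\pi:Z\to2^\w$, both coded in $V[G{\restriction}R]$, such that $c_\xi\in Z$ and $\pi(c_\xi)=x_\xi$ for all $\xi\in I$. Thus $\pi$ maps $L:=\{c_\xi:\xi\in I\}$ injectively into $X$, and $L$ has property $(\kappa)$.

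By genericity $L$ is dense in $2^\w$. Every meager $F_\sigma$-set is coded using countably many coordinates of $G$, and so contains only countably many points of $L$. Hence $L$ has no isolated points and is not meager in itself. This contradicts Theorem \ref{t:known}(ii). So $|X|\le\w_1$.

Since $X$ is Lindel\"of, it remains to consider countable open covers $\{O_{n,k}:k\in\w\}$, $n\in\w$. For every $x\in X$ the set $\{c\in\w^\w:x\in\bigcup_nO_{n,c(n)}\}$ is open and dense. In $V[G]$ any $\w_1$ dense open subsets of $\w^\w$ have a common point. Therefore $X$ is Rothberger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Cohen}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all spaces. If $X$ has property $(\kappa)$, so do its cosmic subspaces. They are Rothberger by Lemma \ref{l:Cohen}, and Theorem \ref{t:cover}(ii) gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prod}]
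The condition is necessary because retracts of $k_\IR$-spaces are $k_\IR$-spaces. Assume that it holds, so that every $X_j$ has property $(\kappa)$. The product is $C_p(X)$ for $X:=\bigoplus_{j\in I}X_j$. Suppose that $\Phi:C_p(X)\to\IR$ is $k$-continuous and discontinuous.

\emph{Case 1: $I=\{0,1\}$.} Then $\Phi$ is separately continuous. After a translation and a change of sign, we can choose $a<b$ so that $0\in U_0\cap\overline{U_1}$. Let $M$ be a countable elementary submodel containing $X_0$ and $X_1$. By elementarity there are $g_n\in U_1\cap M$ with $g_n\to0$ pointwise on $X\cap M$.

By separate continuity there are finite sets $F_n\subseteq X_0\cap M$ such that every function in $C(X)$ which agrees with $g_n$ on $F_n\cup X_1$ lies in $U_1$. Passing to a subsequence, assume that $|g_n|<2^{-n}$ on $\bigcup_{k<n}F_k$. Take an infinite $J\subseteq\w$ and a point-finite family of open sets $V_n\supseteq F_n\setminus\bigcup_{k<n}F_k$, $n\in J$, in $X_0$. As $X_0$ is first-countable, we can shrink each $V_n$ so that $V_n\in M$. Choose continuous $\chi_n:X\to[0,1]$ in $M$ which equals $1$ on $F_n\cup X_1$ and vanishes on $X_0\setminus(V_n\cup\{|g_n|<2^{-n}\})$. Then $\chi_ng_n\in U_1\cap M$, and $(\chi_ng_n)_{n\in J}$ tends to $0$ on $X_0$ and on $X\cap M$.

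Repeat this step for the new sequence, with $X_0$ and $X_1$ interchanged. We get a sequence in $U_1$ converging to $0\in U_0$, a contradiction.

\emph{Case 2: $I$ is arbitrary.} By Case 1 and induction, all finite subproducts are $k_\IR$-spaces. A sequence of finite subsets of $X$ meets only countably many summands, so a diagonal argument shows that $X$ has property $(\kappa)$. Apply Lemma \ref{l:moves}(iii) to the characteristic functions of the summands. We obtain a critical pair $(f,h)$ such that $\langle f,h\rangle$ lies in a translate of a finite subproduct. Then $\Phi$ is continuous on $\langle f,h\rangle$, which is impossible for a critical pair.
\end{proof}

\begin{question}
Does Theorem \ref{t:prod} hold without first countability?
\end{question}

\section{The $k_\IR$-property for $C_p(X)$ and submeasures}\label{s:sub}

If $X$ is cosmic, then the compact subsets of $C_p(X)$ are metrizable \cite{Mich}. So a function on $C_p(X)$ is $k$-continuous exactly when it is sequentially continuous. For sets, $B_n\to B$ means pointwise convergence of the characteristic functions. A Maharam submeasure $\nu$ is countably subadditive, and $\nu(B_n)\to0$ whenever $B_n\to\emptyset$.

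\begin{lemma}\label{l:diag}
Let $Y$ be a cosmic space with bounded Borel images.
\begin{enumerate}
\item[{\rm (i)}] Let $B_{m,n}$ be Borel subsets of $Y$ with $B_{m,n}\to B_m$ as $n\to\infty$. Then there is $g\in\w^\w$ such that
\[
\bigcup_{n\ge g(m)}(B_{m,n}\triangle B_m)\to\emptyset\quad\text{as }m\to\infty.
\]
In particular, if $B_m\to B$, then $B_{m,n_m}\to B$ whenever $n_m\ge g(m)$.
\item[{\rm (ii)}] If an algebra generates the Borel $\sigma$-algebra of $Y$, then every Borel set is the limit of a sequence from this algebra.
\item[{\rm (iii)}] $Y$ is zero-dimensional and has property $(\kappa)$. If $Y$ is metrizable, it is a $\lambda$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi(y)(m)$ be the least $k$ such that $y\notin B_{m,n}\triangle B_m$ for all $n\ge k$. Take a bound $g$ for the range of the Borel map $\pi$.

(ii) The limits in question form an algebra, which is closed under limits by (i).

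(iii) The range of a function in $C(Y)$ contains no interval, since otherwise $Y$ would have a Borel map onto $\w^\w$. So $Y$ is zero-dimensional. Given disjoint finite sets $D_m$, choose open sets $B_{m,n}$ decreasing to $D_m$. By (i), $B_{m,g(m)}\to\emptyset$, which gives property $(\kappa)$. Finally, by (ii) every Borel set is a limit of clopen sets, and hence is $G_\delta$.
\end{proof}

A Boolean algebra satisfies the \emph{$\sigma$-finite chain condition} if its nonzero elements are covered by countably many sets, none of which contains an infinite antichain. It is \emph{weakly distributive} if, given countably many maximal antichains, below every nonzero element there is a nonzero element that meets only finitely many members of each of them. We need the following theorem of Todorcevic \cite{Tod}.

\begin{theorem}\label{t:Tod}
A weakly distributive complete Boolean algebra with the $\sigma$-finite chain condition carries a strictly positive submeasure $\nu$ such that $\nu(b_n)\to0$ whenever $b_n\downarrow0$.
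\end{theorem}

For the next proposition, let $X$ be a zero-dimensional cosmic space with property $(\kappa)$, and let $\Phi$, $a$, $b$ be as in Section \ref{s:cover}. Fix a countable elementary submodel $M$. Denote by $\PP$ the set of critical pairs in $M$ and by $\A$ the algebra of clopen subsets of $X$ in $M$. The model $M$ contains a countable network of closed sets, and the complement of each of its members is a countable union of sets from $\A$. Hence $\A$ generates the Borel $\sigma$-algebra of $X$.

Call $S\subseteq X$ \emph{negligible} if for all $p\in\PP$ and $k\in\w$ there is $q\le p$ in $\PP$ with $w_q<2^{-k}$ on $S$. Lemma \ref{l:nest} implies that
\begin{equation}
\text{$X$ is not a countable union of negligible sets.}\tag{$*$}
\end{equation}
The proof below is modelled on the analysis of the sequential topology of Boolean algebras by Balcar, G{\l}\'owczy\'nski and Jech \cite{BGJ}.

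\begin{proposition}\label{p:negl}
Let $Y$ be an intersection of members of $\A$. If $Y$ has bounded Borel images and is Maharam null, then $Y$ is a countable union of negligible sets.
\end{proposition}

\begin{proof}
We may assume that $Y\neq\emptyset$. Let $\A_Y:=\{A\cap Y:A\in\A\}$. For $p\in\PP$ and $k\in\w$ set
\[
\R_{p,k}:=\{A\in\A_Y: w_q<2^{-k}\text{ on }A\text{ for some }q\le p\text{ in }\PP\}.
\]
These families are closed under taking subsets in $\A_Y$, and have the following properties.
\begin{itemize}
\item[(a)] $\R_{p,k}$ covers $Y$.
\item[(b)] If $A_n\in\A_Y$ and $A_n\to\emptyset$, then $A_n\in\R_{p,k}$ for some $n$.
\item[(c)] For every $A\in\R_{p,k}$ there is $q\in\PP$ such that $A\cup A'\in\R_{p,k}$ for all $A'\in\R_{q,k}$.
\end{itemize}
Indeed, by Lemma \ref{l:moves}(i) the clopen sets on which $w_q<2^{-k}$ for some $q\le p$ cover $X$. Since $X$ is Lindel\"of, a countable subcover belongs to $M$ and so is contained in $M$. By elementarity this gives (a). For (b), write $Y=\bigcap_nC_n$ with decreasing $C_n\in\A$, and $A_n=A_n'\cap Y$ with $A_n'\in\A$. The sequence $(A_n'\cap C_n)$ is point-finite in $X$. By Lemma \ref{l:moves}(ii), some $w_q$ with $q\le p$ vanishes on one of its terms. This term is in $M$, so $q$ can be taken in $\PP$. In (c), any $q$ witnessing $A\in\R_{p,k}$ will do.

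Let $\overline\R_{p,k}$ be the family of limits of sequences from $\R_{p,k}$. It is closed under limits by Lemma \ref{l:diag}(i). It is also closed under taking Borel subsets: if $B'\subseteq B=\lim A_n$, write $B'=\lim A_n'$ with $A_n'\in\A_Y$ by Lemma \ref{l:diag}(ii), and note that $B'=\lim(A_n\cap A_n')$. Set
\[
\J:=\bigcap\{\overline\R_{p,k}:p\in\PP,\ k\in\w\}.
\]
If $N\in\J$ and $A\in\R_{p,k}$, then $A\cup N\in\overline\R_{p,k}$ by (c). Passing to limits, we get
\begin{equation}
B\cup N\in\overline\R_{p,k}\quad\text{for all }B\in\overline\R_{p,k}\text{ and }N\in\J.\tag{$\dagger$}
\end{equation}
It follows that $\J$ is a $\sigma$-ideal of Borel subsets of $Y$. By (a) it contains all singletons.

We claim that $Y\in\J$. Suppose not, and let $\mathbb B$ be the quotient of the Borel $\sigma$-algebra of $Y$ by $\J$.

\emph{$\mathbb B$ has the $\sigma$-finite chain condition.} By $(\dagger)$, membership in $\overline\R_{p,k}$ depends only on the class modulo $\J$, and every nonzero class lies outside one of these countably many families. Suppose that an infinite antichain lies outside $\overline\R_{p,k}$. Then there are pairwise disjoint Borel sets $B_m\notin\overline\R_{p,k}$, $m\in\w$. Choose $A_{m,n}\in\A_Y$ with $A_{m,n}\to B_m$. For each $m$, only finitely many $A_{m,n}$ belong to $\R_{p,k}$. Since $B_m\to\empt$\emph{}, Lemma \ref{l:diag}(i) yields a sequence $A_{m,n_m}\to\emptyset$ outside $\R_{p,k}$. This contradicts (b).

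In particular, $\mathbb B$ is a $\sigma$-complete algebra with the countable chain condition, so it is complete.

\emph{$\mathbb B$ is weakly distributive.} Countably many maximal antichains can be represented by Borel partitions $\{B_{m,n}:n\in\w\}$, $m\in\w$, of $Y$. As $Y$ has bounded Borel images, there is $g\in\w^\w$ such that
\[
Y=\bigcup_{l\in\w}\ \bigcap_{m\in\w}\ \bigcup_{n\le g(m)+l}B_{m,n}.
\]
Every Borel set not in $\J$ meets one of the terms of the outer union in a set not in $\J$, as required.

Now Theorem \ref{t:Tod} gives a Maharam submeasure on $Y$ whose null ideal is $\J$. It is nonzero and vanishes on singletons, contrary to our assumption. Thus $Y\in\J$.

Enumerate the families $\R_{p,k}$ as $\R_m$, $m\in\w$, and choose $A_{m,n}\in\R_m$ with $A_{m,n}\to Y$ as $n\to\infty$. For $g$ as in Lemma \ref{l:diag}(i) we have
\[
Y=\bigcup_{l\in\w}S_l,\quad\text{where}\quad S_l:=\bigcap_{m\in\w}A_{m,g(m)+l}.
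\]
Each $S_l$ is contained in a member of every $\R_{p,k}$, so it is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Mah}]
(i) We adapt the argument for measures from \cite{GR}. Suppose that $\nu$ is a Maharam submeasure on $X$ which vanishes on singletons and has $\nu(X)=1$. Set
\[
\Psi(f):=\inf\{t>0:\nu(\{|f|>t\})\le t\}.
\]
Then $|\Psi(f)-\Psi(g)|\le\Psi(f-g)$. If $f_n\to0$, then $\{|f_n|>t\}\to\emptyset$ for every $t>0$, and so $\Psi(f_n)\to0$. Thus $\Psi$ is sequentially continuous, and hence $k$-continuous.

Every finite $F\subseteq X$ is a $G_\delta$-set, so it has an open neighbourhood $V$ with $\nu(V)<1/2$. If $f\in C(X)$ vanishes on $F$ and equals $1$ outside $V$, then $\Psi(f)\ge1/2$. Therefore $\Psi$ is discontinuous at $0$.

(ii) By Lemma \ref{l:diag}(iii), $X$ is zero-dimensional and has property $(\kappa)$, so $C_p(X)$ is Ascoli. Let $X$ be Maharam null. If there were a discontinuous $k$-continuous function $\Phi$ on $C_p(X)$, then Proposition \ref{p:negl} with $Y=X$ would contradict $(*)$. The converse is (i).
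\end{proof}

For measures, the next lemma is a classical consequence of Fubini's theorem. That theorem is not available for submeasures, and we use medians instead.

\begin{lemma}\label{l:chain}
Every subspace $Y$ of $\w^\w$ which is well-ordered by $<^*$ is Maharam null.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is a nonzero Maharam submeasure on $Y$ vanishing on singletons. Initial segments of $Y$ are Borel. Replacing $Y$ by its shortest initial segment of positive submeasure and normalizing, we may assume that $\nu(Y)=1$ and that all proper initial segments are null.

Let $g(n)$ be the least $k$ with $\nu(\{y:y(n)\le k\})\ge1/2$. By subadditivity,
\[
\nu(\{y:y(n)\ge g(n)\})\ge1/2\quad\text{for all }n.
\]
Fix $z\in Y$. If $y(n)\le z(n)$ for infinitely many $n$, then $y$ lies in the null set $\{z\}\cup\{y:y<^*z\}$. Hence $\nu(\{y:y(n)\le z(n)\})\to0$, and so $z<^*g$. As $z$ was arbitrary, $\{y:y(n)\ge g(n)\}\to\emptyset$. This contradicts the displayed inequality.
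\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scale}]
Let $X=\{x_\alpha:\alpha<\bb\}$. As observed by Rothberger, $X$ is a $\lambda$-space. Indeed, a countable subset of $X$ lies in a proper initial segment, which is $G_\delta$ in $X$ and is a $\lambda$-space by Lemma \ref{l:diag}(iii). So $X$ has property $(\kappa)$. Being unbounded, $X$ does not have property $(\gamma)$ \cite{GN}, and hence $C_p(X)$ is not a $k$-space.

Suppose that $\Phi:C_p(X)\to\IR$ is $k$-continuous and discontinuous, and let $M$, $\PP$ and $\A$ be as above. For fixed $n$, the clopen sets $\{x\in X:x(n)>k\}$, $k\in\w$, belong to $\A$ and form a point-finite sequence. By Lemma \ref{l:moves}(ii) and elementarity, for every $p\in\PP$ there are $g_p(n)\in\w$ and $q\le p$ in $\PP$ such that $w_q=0$ on $\{x\in X:x(n)>g_p(n)\}$.

Since $\PP$ is countable, some $g\in\w^\w$ satisfies $g_p\le^*g$ for all $p\in\PP$. Choose $\alpha<\bb$ such that $J:=\{n:x_\alpha(n)>g(n)\}$ is infinite, and for $m\in\w$ set
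\begin{align*}
S_m&:=\{x\in X:x(n)>g(n)\text{ for all }n\in J\text{ with }n\ge m\},\\
Y_m&:=\{x\in X:x(n)<x_\alpha(n)\text{ for all }n\ge m\}.
\end{align*}
The sets $S_m$ cover $\{x_\beta:\beta\ge\alpha\}$. They are negligible, because for every $p\in\PP$ there is $n\in J$ with $n\ge m$ and $g_p(n)\le g(n)$.

The sets $Y_m$ cover $\{x_\beta:\beta<\alpha\}$. Each of them is an intersection of members of $\A$. It has bounded Borel images since $|Y_m|<\bb$, and it is Maharam null by Lemma \ref{l:chain}. By Proposition \ref{p:negl}, $Y_m$ is a countable union of negligible sets. So is $X$, contrary to $(*)$.
\end{proof}

\begin{example}\label{e:Tal}
Assume CH. We construct a $\lambda$-space $S$ with bounded Borel images such that $C_p(S)$ is not a $k_\IR$-space, although every finite Borel measure on $S$ that vanishes on singletons is zero.

Talagrand \cite[Theorem 1.1 and Section 7]{Tal} constructed a nonzero Maharam submeasure $\nu$ on $2^\w$ such that no nonzero finite Borel measure vanishes on all $\nu$-null sets. It follows that $\nu$ vanishes on singletons, and that every finite Borel measure on $2^\w$ is concentrated on a $\nu$-null set. A recursion of length $\w_1$ gives $S\subseteq2^\w$ which meets every Borel set of positive submeasure and has countable intersection with every $\nu$-null set. Hence every finite Borel measure on $S$ is concentrated on a countable set. On the other hand, $B\cap S\mapsto\nu(B)$ is a well-defined Maharam submeasure on $S$. So $C_p(S)$ is not a $k_\IR$-space by Theorem \ref{t:Mah}(i).

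Every Borel map $S\to\w^\w$ extends to a Borel map $\pi$ on $2^\w$. Choose $g$ with $\nu(\{x:\pi(x)(n)>g(n)\})<2^{-n}$ for all $n$. Then $\pi(x)\le^*g$ outside a null set, and thus for all but countably many $x\in S$. So $S$ has bounded Borel images, and it is a $\lambda$-space by Lemma \ref{l:diag}(iii).
\end{example}

If $X$ is cosmic and $C_p(X)$ is a $k_\IR$-space, then $X$ has property $(\kappa)$ and is Maharam null. We have shown that these two conditions are sufficient for Rothberger spaces, for spaces with bounded Borel images, for $\bb$-scales and, in the Cohen model, for all cosmic spaces. The general case remains open.

\begin{question}\label{q:main}
Let $X$ be a Maharam null cosmic space with property $(\kappa)$. Is it provable in ZFC that $C_p(X)$ is a $k_\IR$-space?
\end{question}

\end{document}
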